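\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\cre}{\operatorname{Cor}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{Torsion in $SK_1$ of a product of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mixed part of $SK_1$ of a product of curves over a $p$-adic field or a totally complex number field is the direct sum of a uniquely divisible group and a group of finite exponent, and that its torsion satisfies the Hasse principle. It follows that Kahn's vanishing conjecture is false as stated, and that Bloch's conjecture on curves implies a corrected form of it for these groups.
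\end{abstract}

\maketitle

\section{Introduction}

For a smooth projective variety $X$ over a field $k$, put
\[ SK_1(X)=\coker\Big[\bigoplus_{y\in X_1}K_2k(y)\to\bigoplus_{x\in X_0}k(x)^*\Big],\qquad V(X)=\ker[SK_1(X)\to k^*], \]
the two maps being the tame symbol and the norm. In this introduction $X=C_1\times\cdots\times C_d$, where each $C_i$ is a smooth projective geometrically connected curve with a $k$-rational point and with Jacobian $J_i$. Then
\begin{equation}\label{decomp}
\begin{gathered}
V(X)\cong\bigoplus_{i=1}^dV(C_i)\oplus\tilde V(X),\\
\tilde V(X)=\bigoplus_{r\ge2}\ \bigoplus_{i_1<\cdots<i_r}K(k;J_{i_1},\dots,J_{i_r},\Gm),
\end{gathered}
\end{equation}
where $K(k;\cdots)$ is Somekawa's group (\cite{rs}, \cite[Theorem 2.2]{y}). Yamazaki \cite{y} showed that $\tilde V(X)$ is divisible over $p$-adic fields and totally complex number fields, under a hypothesis on the reduction of the $J_i$. His theorems leave open whether $\tilde V(X)$ has torsion, and what happens without the hypothesis. We treat both questions.

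\subsection{Class field theory}
Let $k$ be a finite extension of $\Q_p$. The hypothesis of \cite{y} is the following.
\begin{quote}
(S) With at most one exception, each $J_i$ has either potentially good reduction or split semi-abelian reduction.
\end{quote}
The kernel of the reciprocity map $\rho_X:SK_1(X)\to\pi_1(X)^{ab}$ is the direct sum of $\tilde V(X)$ and the groups $\ker(\rho_{C_i})$ \cite[\S2.3]{y}. The latter are divisible by Bloch \cite{bloch} and Saito \cite{saito}.

\begin{theorem}\label{local}
Let $k$ be a finite extension of $\Q_p$.

\noindent (i) If $X$ satisfies (S), then $\tilde V(X)$ is uniquely divisible.

\noindent (ii) In general, let $k'/k$ be a finite extension such that $X_{k'}$ satisfies (S). Then $\tilde V(X)$ is the direct sum of a uniquely divisible group and a group annihilated by $[k':k]$. The latter group is finite if $d=2$.
\end{theorem}

\begin{remark}
Part (i) is an analogue of Roitman's theorem: all torsion of $V(X)$ comes from the factors. It may also be compared with Merkurjev's theorem \cite{merk} that the divisible part of $K_2k$ is torsion free. As there, the $p$-primary torsion is included. Prime-to-$p$ results for varieties over local fields are proved in \cite{gkr}. Hiranouchi and Sugiyama \cite{hs} describe $CH^{d+i}(X,j)$ over local and global fields for $i\ge2$, where motivic and \'etale cohomology with finite coefficients agree. The group $SK_1(X)=CH^{d+1}(X,1)$ is outside that range.
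\end{remark}

\subsection{Conjectures of Bloch and Kahn}
Bloch \cite{bloch} conjectured that $V(C)$ is torsion for a curve $C$ over a number field, and Raskind \cite{raskind} proved that $V(C)\otimes\Q/\Z=0$. A conjecture of Kahn (\cite{kahn}; see \cite[Conjecture 2.3]{y}) asserts in particular that $K(k;G_1,\dots,G_n)=0$ for $n\ge3$ semi-abelian varieties over a totally complex number field. It thus predicts $\tilde V(X)=0$. Our main result needs no hypothesis on the reduction.

\begin{theorem}\label{global}
Let $k$ be a totally complex number field. Restriction to the finite places gives an isomorphism
\[ \tilde V(X)_{\tor}\ \cong\ \bigoplus_v\tilde V(X_{k_v})_{\tor}. \]
This group has finite exponent, and $\tilde V(X)$ is its direct sum with a uniquely divisible group. In particular, $\tilde V(X)$ is uniquely divisible if every $X_{k_v}$ satisfies (S).
\end{theorem}

\begin{corollary}\label{blochkahn}
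Let $k$ be a totally complex number field. Assume Bloch's conjecture for $(C_i)_L$, for all finite extensions $L/k$ and all $i\le d-1$. Then $\tilde V(X)\cong\bigoplus_v\tilde V(X_{k_v})_{\tor}$. If moreover every $X_{k_v}$ satisfies (S), then $\tilde V(X)=0$.
\end{corollary}

The local terms need not vanish. An elliptic curve over a $p$-adic field with non-integral $j$-invariant is the twist of a Tate curve by a unique character $\eta$ of order at most two. Following \cite{y}, we call it a \emph{non-split Tate curve} when $\eta\ne1$.

\begin{theorem}\label{elliptic}
Let $E_1,E_2$ be elliptic curves over a totally complex number field $k$. Let $N$ be the number of finite places at which both are non-split Tate curves with the same character. Then
\[ K(k;E_1,E_2,\Gm)_{\tor}\cong(\Z/2\Z)^{\oplus N}. \]
Hence Kahn's conjecture fails over every totally complex number field.
\end{theorem}

\begin{remark}
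(i) The decomposition into a uniquely divisible group and a group of finite exponent holds for arbitrary abelian varieties in place of the $J_i$ (Corollary \ref{abelian}).

\noindent (ii) We do not prove that the uniquely divisible summand in Theorem \ref{global} is zero. The rational part of the conjectures of Bloch and Kahn is beyond our cohomological method, and Theorem \ref{elliptic} does not contradict it.
\end{remark}

\subsection{Cycle map}
Theorem \ref{local} rests on the following proposition, in which $H_M$ denotes motivic cohomology.

\begin{proposition}\label{key}
Let $k$ be a finite extension of $\Q_p$, and suppose that $X$ satisfies (S). Then the cycle map
\[ H^m_M(X,\Q/\Z(d+1))\to H^m_{\text{\'et}}(X,\Q/\Z(d+1)) \]
is injective for $m=2d$ and $m=2d+1$.
\end{proposition}

As in the work of Jannsen and Saito \cite{js}, the kernel is governed by Kato homology, which we review in \S\ref{review}. For the torsion of $SK_1$ one needs this homology in degree three, also with $p$-primary coefficients. In \S\ref{localsection} we reach that degree by adjoining one curve at a time. The only Hasse principle needed there is Kato's theorem for curves \cite{kato}, and no model of $X$ is used. The idea of combining divisible coefficients with weights is due to Jannsen \cite{j1,j2} and Colliot-Th\'el\`ene \cite{ct}.

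In \S\ref{globalsection} we pass to number fields by two Hasse principles of Jannsen. Related local-global results for higher Chow groups with finite coefficients are found in \cite{hl}.

\subsection{Conventions}
Fields have characteristic zero, and $G_k$ is the absolute Galois group of $k$. A \emph{curve} $C$ is smooth, projective and geometrically connected, and comes with a rational point $o$. We fix a prime $\ell$, which may be equal to $p$, and put $\Lambda=\Q_\ell/\Z_\ell$. An \emph{$\ell$-adic lattice} is a free $\Z_\ell$-module of finite rank with a continuous action of $G_k$. Cohomology without a subscript is \'etale cohomology. We write $Z_a$ for the set of points of dimension $a$ on a variety $Z$, and $A_{\tor}$ for the torsion subgroup of an abelian group $A$.

\section{Review of Kato homology}\label{review}

In this section $k$ is a $p$-adic field or a totally complex number field. A finitely generated extension of $k$ of transcendence degree $a$ then has cohomological dimension at most $a+2$.

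\subsection{The Kato complex}
Let $Z$ be a smooth projective variety of dimension $d$ over $k$, and let $U$ be an $\ell$-adic lattice. The top row of the coniveau spectral sequence \cite{bo} for $U\otimes\Lambda(d+1)$ is a homological complex $KC(Z,U)$ with
\[ KC_a(Z,U)=\bigoplus_{x\in Z_a}H^{a+2}(k(x),U\otimes\Lambda(a+1)). \]
We denote its homology by $KH_a(Z,U)$, and drop $U$ when $U=\Z_\ell$. The edge maps of the Hochschild--Serre and coniveau spectral sequences give
\begin{multline*}
c_a(Z,U):H^2\big(k,U\otimes H^{2d-a}(Z_{\bar k},\Lambda(d+1))\big)\\
\to H^{2d+2-a}(Z,U\otimes\Lambda(d+1))\to KH_a(Z,U).
\end{multline*}

Let $\epsilon$ be the projection from the \'etale to the Nisnevich site. By the norm residue theorem \cite{v2} and \cite{gl}, the motivic complex of weight $d+1$ with coefficients in $\Lambda$ is $\tau_{\le d+1}R\epsilon_*\Lambda(d+1)$. On $Z$, the only cohomology sheaf removed by this truncation is the one in degree $d+2$. Its cohomology is computed by $KC(Z)$. We get an exact sequence
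\begin{multline}\label{long}
H^{2d-1}(Z,\Lambda(d+1))\to KH_3(Z)\to H^{2d}_M(Z,\Lambda(d+1))\to H^{2d}(Z,\Lambda(d+1))\\
\to KH_2(Z)\to SK_1(Z)\otimes\Lambda\to H^{2d+1}(Z,\Lambda(d+1)).
\end{multline}
The maps to $KH_a(Z)$ are the edge maps. The truncation triangle lies in Voevodsky's category of effective motivic complexes \cite{v1}, so Chow correspondences of degree zero act on \eqref{long}. The sequence is also compatible with extension of $k$.

\subsection{Product of curves}\label{product}
Let $C$ be a curve with Jacobian $J$, and put $T=T_\ell J$. For a field $F\supset k$, let $\delta:J(F)\to H^1(F,T)$ be the Kummer map. Let $u\in H^1(C,T)$ be the Kummer class of the morphism $C\to J$, $x\mapsto x-o$. Pull-back, followed by cup product with $u$ and the Weil pairing, defines
\[ \theta:H^m(Z,T\otimes U\otimes\Lambda(j))\to H^{m+1}(Z\times C,U\otimes\Lambda(j+1)). \]
This is an isomorphism onto the direct summand cut out by the projector $\Delta_C-o\times C-C\times o$. The other two summands are the images of the pull-back from $Z$ and of the Gysin map $o_*$. The same holds with $\spec F$ in place of $Z$, and the cycle class of a divisor $P$ of degree zero on $C_F$ is $\pm u\cup\delta(P)$.

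The map $\theta$ takes classes supported on $Z'\subset Z$ to classes supported on $Z'\times C$. It therefore induces a map of complexes
\[ \theta:KC_a(Z,T\otimes U)\to KC_{a+1}(Z\times C,U). \]
Both $\theta$ and $o_*$ commute, up to sign, with the edge maps above.

Now let $X=C_1\times\cdots\times C_r$ with $r\ge2$, and let $e$ be the product of the $r$ projectors just described. Put $T_i=T_\ell J_i$ and
\[ K(X)=e\,SK_1(X),\qquad h_\ell(X)=e\,H^{2r}_M(X,\Lambda(r+1)),\qquad W=T_1\otimes\cdots\otimes T_r\otimes\Lambda(1). \]
By \cite{rs} and the proof of \cite[Theorem 2.2]{y}, we have $K(X)\cong K(k;J_1,\dots,J_r,\Gm)$. In view of \eqref{decomp}, it suffices to prove Theorems \ref{local} and \ref{global} for the groups $K(X)$.

Iterating $\theta$ identifies $H^{m-r}(k,W)$ with $e\,H^m(X,\Lambda(r+1))$. Since $H^{r+1}(k,W)=0$, the sequence \eqref{long} yields
\begin{multline}\label{seq}
H^{r-1}(k,W)\to e\,KH_3(X)\to h_\ell(X)\to H^r(k,W)\\
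\to e\,KH_2(X)\to K(X)\otimes\Lambda\to0.
\end{multline}
If $r=2$, then $KH_3(X)=0$. If $r\ge3$, then $H^r(k,W)=0$. Thus
\begin{equation}\label{cases}
h_\ell(X)=\begin{cases}
\ker[H^2(k,W)\to e\,KH_2(X)]&(r=2),\\
\coker[H^2(k,W)\to e\,KH_3(X)]&(r=3),\\
e\,KH_3(X)&(r\ge4).
\end{cases}
\end{equation}

\subsection{Torsion and divisibility}
Put $h(X)=\bigoplus_\ell h_\ell(X)$.

\begin{lemma}\label{formal}
Suppose that $h(X)$ has finite exponent and that $K(X)\otimes\Q/\Z=0$. Then the Bockstein map $h(X)\to K(X)_{\tor}$ is bijective, and $K(X)$ is the direct sum of $K(X)_{\tor}$ and a uniquely divisible group.
\end{lemma}

\begin{proof}
The Bockstein map is surjective with kernel $e\,H^{2r}_M(X,\Z(r+1))\otimes\Q/\Z$. This kernel is divisible and of finite exponent, hence zero. The quotient $K(X)/K(X)_{\tor}$ is torsion free and its tensor product with $\Q/\Z$ vanishes, so it is a $\Q$-vector space. Any extension of a $\Q$-vector space by a group of finite exponent splits.
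\end{proof}

\section{Local field}\label{localsection}

We now assume that $k$ is a finite extension of $\Q_p$.

\subsection{Uniformization}
Let $J$ be the Jacobian of a curve, and put $T=T_\ell J$. Raynaud's uniformization \cite[Theorem 1.2]{bx} presents $J$ as a rigid analytic quotient $G/Y$. Here $G$ is an extension of an abelian variety with potentially good reduction by a torus, and $Y$ is a free abelian group of finite rank on which $G_k$ acts through a finite quotient. If $J$ has potentially good or split semi-abelian reduction, this action is trivial. With $T'=T_\ell G$ and $Y_\ell=Y\otimes\Z_\ell$, there is an exact sequence
\[ 0\to T'\to T\to Y_\ell\to0. \]

For $P\in J(F)$, let $\chi(P)\in H^1(F,Y_\ell)$ be the image of $\delta(P)$. If $F$ is a complete valued extension of $k$, then $\chi$ is the composite
\begin{equation}\label{chi}
J(F)\to H^1(F,Y)\to H^1(F,Y_\ell),
\end{equation}
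where the first map is the boundary map of $0\to Y\to G(\bar F)\to J(\bar F)\to0$. Indeed, if $g\in G(\bar F)$ lifts $P$ and $ng_n=g$, then the Kummer cocycle $\sigma g_n-g_n$ maps to $\sigma g-g$ in $Y/n$. In particular, $\chi=0$ on such a field $F$ when the action on $Y$ is trivial.

\begin{lemma}\label{weights}
Let $L/k$ be a finite extension and $B$ an abelian variety over $L$. Then
\[ H^2(L,T'\otimes\Lambda(1))=0,\qquad H^2(L,T_\ell B\otimes T'\otimes\Lambda(1))=0. \]
\end{lemma}

\begin{proof}
Local duality gives $H^2(L,U\otimes\Lambda(1))\cong U_{G_L}\otimes\Lambda$ for an $\ell$-adic lattice $U$. So we must show that $U\otimes\Q$ has no trivial quotient, for $U=T'$ and $U=T_\ell B\otimes T'$. For this we may enlarge $L$ until $J$ and $B$ have split semi-abelian reduction.

Then $T'\otimes\Q$ is an extension of the Tate module of an abelian variety with good reduction by a sum of copies of $\Q_\ell(1)$. The representation $T_\ell B\otimes\Q$ is built from pieces of these two kinds and a trivial piece. Hence $U\otimes\Q$ has a filtration whose graded pieces are unramified if $\ell\ne p$ and crystalline if $\ell=p$. The Frobenius eigenvalues on each piece have strictly negative weight (see \cite{km} for $\ell=p$). No such piece has a trivial subquotient.
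\end{proof}

\begin{lemma}\label{top}
Let $F$ be a finitely generated extension of $k$ of transcendence degree $a$. Then the map
\[ H^{a+2}(F,T\otimes\Lambda(a+1))\to H^{a+2}(F,Y\otimes\Lambda(a+1)) \]
is bijective. Consequently $KC(Z,T)\cong KC(Z,Y_\ell)$ for every $Z$.
\end{lemma}

\begin{proof}
As $F$ has cohomological dimension at most $a+2$, it suffices to prove that $H^{a+2}(F,T'\otimes\Lambda(a+1))=0$. We may assume that $k$ is algebraically closed in $F$. The field $F\bar k$ has cohomological dimension at most $a$. The Hochschild--Serre spectral sequence and the norm residue theorem give
\[ H^{a+2}(F,T'\otimes\Lambda(a+1))\cong H^2\big(k,K^M_a(F\bar k)\otimes T'\otimes\Lambda(1)\big). \]
The discrete $G_k$-module $K^M_a(F\bar k)$ is a quotient of a direct sum of modules $\Z[G_k/G_L]$ with $L/k$ finite. The functor $H^2(k,-)$ is right exact on torsion modules. The group therefore vanishes by Shapiro's lemma and Lemma \ref{weights}.
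\end{proof}

\subsection{A constant curve over a function field}
Let $C$ be a curve over $k$ with Jacobian $J$, and let $F$ be as in Lemma \ref{top}. We denote by $Q(F)$ the kernel of the residue map
\begin{equation}\label{res}
H^{a+3}(F(C),\Lambda(a+2))\to\bigoplus_{y\in(C_F)_0}H^{a+2}(F(y),\Lambda(a+1)).
\end{equation}
We shall use the following result.

\begin{theorem}[Kato {\cite[Proposition 5.2]{kato}}]\label{kato}
Let $F$ be the function field of a two-dimensional regular integral scheme, proper and flat over $\Z_p$. Then
\[ H^3(F,\mu_n^{\otimes2})\to\prod_wH^3(F_w,\mu_n^{\otimes2}) \]
is injective for every $n\ge1$. Here $w$ runs over the points of codimension one, and $F_w$ is the completion of $F$ at $w$.
\end{theorem}

\begin{lemma}\label{fibre}
(i) The summand $y=o$ maps isomorphically onto the cokernel of \eqref{res}.

\noindent (ii) The map $\theta$ induces a surjection $H^{a+2}(F,T\otimes\Lambda(a+1))\to Q(F)$.

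\noindent (iii) This surjection is bijective if $a\le1$.
\end{lemma}

\begin{proof}
By the localization sequence, the cokernel of \eqref{res} is $H^{a+4}(C_F,\Lambda(a+2))$, and
\[ Q(F)=\coker\Big[\bigoplus_yH^{a+1}(F(y),\Lambda(a+1))\to H^{a+3}(C_F,\Lambda(a+2))\Big]. \]
The decomposition of \S\ref{product} and the bound on cohomological dimension give
\begin{align*}
H^{a+4}(C_F,\Lambda(a+2))&=o_*H^{a+2}(F,\Lambda(a+1)),\\
H^{a+3}(C_F,\Lambda(a+2))&=\theta H^{a+2}(F,T\otimes\Lambda(a+1))\oplus o_*H^{a+1}(F,\Lambda(a+1)).
\end{align*}
This proves (i) and (ii).

The Gysin image of $\beta\in H^{a+1}(F(y),\Lambda(a+1))$ is $\cre_{F(y)/F}(\cl(y)\cup\beta)$, where $y$ is viewed as a rational point over $F(y)$. Hence the kernel of the map in (ii) is generated by the elements $\cre_{F(y)/F}(\delta(y-o)\cup\beta)$. After replacing $F$ by $F(y)$, it remains to show for $a\le1$ that
\[ \delta(P)\cup\beta=0\qquad\text{for all }P\in J(F),\ \beta\in H^{a+1}(F,\Lambda(a+1)). \]

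Choose a finite extension $k'/k$ such that $G_{k'}$ acts trivially on $Y$. The group $H^{a+1}(F,\Lambda(a+1))=K^M_{a+1}F\otimes\Lambda$ is divisible, so we can write $\beta=[k':k]\beta'$. Then $\delta(P)\cup\beta$ is the corestriction from $F\otimes_kk'$ of the restriction of $\delta(P)\cup\beta'$. We may thus assume that $G_k$ acts trivially on $Y$. By Lemma \ref{top}, it is enough to prove that $\chi(P)\cup\beta=0$.

If $a=0$, then $\chi(P)=0$ by \eqref{chi}. Let $a=1$. Lift $\beta$ to $H^2(F,\mu_n^{\otimes2})$ for some power $n$ of $\ell$, and choose a regular proper model of $F$. By Theorem \ref{kato}, we need only check that $\chi(P)$ vanishes in $H^1(F_w,Y/n)$ for each $w$.

If $w$ lies on the special fibre, then $F_w$ is a complete valued extension of $k$, and \eqref{chi} applies. If $w$ lies on the generic fibre, then $P$ extends to the valuation ring of $F_w$. In this case $\chi(P)$ is unramified at $w$, and it is determined by its specialization $\chi(P(w))$. The latter is zero by the case $a=0$.
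\end{proof}

\begin{proposition}\label{kunneth}
Let $Z$ be a smooth projective variety over $k$. Then $o_*:KH_0(Z)\to KH_0(Z\times C)$ is bijective. The map
\[ (o_*,\theta):KH_{a+1}(Z)\oplus KH_a(Z,T)\to KH_{a+1}(Z\times C) \]
is bijective for $a=0,1$ and surjective for $a=2$.
\end{proposition}

\begin{proof}
A point of $Z\times C$ above $x\in Z_a$ is either the generic point of $C_{k(x)}$, which has dimension $a+1$, or a closed point of $C_{k(x)}$, which has dimension $a$. We call these points \emph{generic} and \emph{closed in their fibre}. Put
\[ Q_a=\bigoplus_{x\in Z_a}Q(k(x))\ \subset\ KC_{a+1}(Z\times C). \]
If $\alpha\in Q_a$, then $\partial\alpha$ has no component at points closed in their fibre, by the definition of $Q(k(x))$. Since $\partial\partial\alpha=0$, the remaining components of $\partial\alpha$ lie in the kernels of \eqref{res}. Hence $\partial Q_a\subset Q_{a-1}$.

The groups $o_*KC_{a+1}(Z)\oplus Q_a$ therefore form a subcomplex of $KC(Z\times C)$, and this subcomplex is a direct sum of two complexes. Filter $KC(Z\times C)$ by the dimension of the image point in $Z$. The graded pieces are direct sums of the two-term complexes \eqref{res}. By Lemma \ref{fibre} (i), the inclusion of our subcomplex is a quasi-isomorphism on each graded piece. Thus
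\[ KH_{a+1}(Z\times C)\cong KH_{a+1}(Z)\oplus H_a(Q_\bullet). \]

By Lemma \ref{fibre} (ii) and (iii), the map of complexes $\theta:KC(Z,T)\to Q_\bullet$ is surjective, and its kernel is concentrated in degrees $\ge2$. So it is bijective on $H_0$ and $H_1$, and surjective on $H_2$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Number the curves so that $G_k$ acts trivially on the group $Y_i$ attached to $J_i$ for all $i\ge2$. Put $Z^{(i)}=C_1\times\cdots\times C_i$ and $Z^{(0)}=\spec k$. We prove by induction on $i$ that
\begin{equation}\label{claim}
c_a(Z^{(i)},\Z_\ell)\ \text{is surjective for } a\le3.
\end{equation}
For $i=d$ this gives the proposition, by \eqref{long}.

The case $i=0$ is clear. Let $i\ge1$ and $Z=Z^{(i-1)}$. By Proposition \ref{kunneth} and the inductive hypothesis, it suffices to show that $c_a(Z,T_i)$ is surjective for $a\le2$. This is trivial if $i=1$, since $Z$ is then a point.

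Let $i\ge2$, and put $H=H^{2(i-1)-a}(Z_{\bar k},\Lambda(i))$. There is a commutative diagram
\[
\begin{matrix}
H^2(k,T_i\otimes H)&\longrightarrow&KH_a(Z,T_i)\\
\downarrow&&\downarrow\\
Y_i\otimes H^2(k,H)&\longrightarrow&Y_i\otimes KH_a(Z).
\end{matrix}
\]
The left map is surjective because $k$ has cohomological dimension two. The bottom map is surjective by the inductive hypothesis. The right map is bijective by Lemma \ref{top}. Hence the top map is surjective, and \eqref{claim} follows. \qed

\subsection{Proof of Theorem \ref{local}}\label{prooflocal}
Condition (S) passes to products of any subset of the curves. So let $X=C_1\times\cdots\times C_r$ with $r\ge2$, and suppose first that $X$ satisfies (S). We claim that
\begin{equation}\label{vanish}
h_\ell(X)=0,\qquad K(X)\otimes\Lambda=0.
\end{equation}
By Proposition \ref{key}, these groups embed in $H^r(k,W)$ and $H^{r+1}(k,W)$ respectively. Only the vanishing of $h_\ell(X)$ for $r=2$ remains.

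In that case we may assume that $G_k$ acts trivially on $Y_2$. By \eqref{cases}, $h_\ell(X)$ is the kernel of the composite
\[ H^2(k,T_1\otimes T_2\otimes\Lambda(1))\xrightarrow{\ \theta\ }KH_1(C_1,T_2)\xrightarrow{\ \theta\ }KH_2(C_1\times C_2). \]
The second map is injective by Proposition \ref{kunneth}. Lemmas \ref{weights} and \ref{top} identify the first map with
\[ 1\otimes\theta:Y_2\otimes H^2(k,T_1\otimes\Lambda(1))\to Y_2\otimes KH_1(C_1). \]
This is injective by Proposition \ref{kunneth} with $Z=\spec k$. We have proved \eqref{vanish}, and part (i) follows from Lemma \ref{formal}.

For general $X$, apply \eqref{vanish} over $k'$ and take norms. We find that $h_\ell(X)$ and $K(X)\otimes\Lambda$ are annihilated by $[k':k]$ for every $\ell$. The second group is divisible, hence zero. Lemma \ref{formal} now gives the decomposition in (ii), together with an isomorphism $h(X)\cong K(X)_{\tor}$.

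If $r=2$, then $h_\ell(X)$ is a subgroup of finite exponent in the cofinitely generated group $H^2(k,W)$, so it is finite. It is zero when $\ell\nmid[k':k]$. \qed

\subsection{Counterexample to the divisibility}

\begin{lemma}\label{localexample}
Let $E_1,E_2$ be elliptic curves over $k$. If both are non-split Tate curves with the same character, then $\tilde V(E_1\times E_2)_{\tor}\cong\Z/2\Z$. Otherwise this group is trivial.
\end{lemma}

\begin{proof}
Put $X=E_1\times E_2$. Condition (S) holds unless both curves are non-split Tate curves. So suppose that they are, with characters $\eta_1$ and $\eta_2$. Then $Y_i=\Z(\eta_i)$. Lemma \ref{weights} and local duality give
\begin{equation}\label{htwo}
H^2(k,W)\cong H^2(k,Y_1\otimes Y_2\otimes\Lambda(1))\cong\Lambda(\eta_1\eta_2)_{G_k}.
\end{equation}
If $\eta_1\ne\eta_2$, this group is $\Lambda/2=0$, and so $h_\ell(X)=0$.

Let $\eta_1=\eta_2$, and let $k'$ be the corresponding quadratic extension of $k$. Then $h_\ell(X)$ is a subgroup of $\Lambda$ annihilated by $2$. It remains to construct a non-zero element of it for $\ell=2$.

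Take a quadratic extension $L\ne k'$ of $k$. The curve $E_1$ is uniformized by the norm one torus $G$ of $k'/k$. Restriction from $k$ to $L$ is bijective on $H^1(-,Y_1)\cong\Z/2\Z$. It is zero on $H^1(k,G)\cong\operatorname{Br}(k'/k)$, because it multiplies the local invariant by two. Hence $H^1(L,Y_1)\to H^1(L,G)$ is zero, and some $P\in E_1(L)$ has non-zero image in $H^1(L,Y_1)$. The map $H^1(L,Y_1)\to H^1(L,Y_1\otimes\Z_2)$ is injective by inflation. So $\chi(P)\ne0$ by \eqref{chi}.

Since $Y_2$ is dual to $Y_1$, local duality provides $\bar\beta\in H^1(L,Y_2\otimes\Lambda(1))$ with $\chi(P)\cup\bar\beta\ne0$. By Lemma \ref{weights}, $\bar\beta$ lifts to some $\beta\in H^1(L,T_2\otimes\Lambda(1))$. Put
\[ \gamma=\cre_{L/k}(\delta(P)\cup\beta)\in H^2(k,W). \]
Under \eqref{htwo}, this corestriction becomes the corestriction on the $2$-primary Brauer groups, which is bijective. Thus $\gamma\ne0$.

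The image of $\gamma$ in $H^4(X,\Lambda(3))$ is, up to sign, the corestriction of the exterior product $\cl(P-o)\times\theta(\beta)$. This class is supported on a divisor. It therefore vanishes in $KH_2(X)\subset H^4(k(X),\Lambda(3))$, and $\gamma\in h_2(X)$ by \eqref{cases}.
\end{proof}

\begin{remark}
In particular, $\ker(\rho_{E\times E})$ is not divisible for a non-split Tate curve $E$; compare \cite[Remark 3.3]{y}. The first example of a surface with non-divisible reciprocity kernel is due to Sato \cite{sato}.
\end{remark}

\section{Number field}\label{globalsection}

In this section $k$ is a totally complex number field, and $v$ runs over its finite places.

\subsection{Hasse principle}
We use the following two results. The complex places contribute nothing to either of them.

\begin{theorem}[Jannsen]\label{jannsen}
(i) {\rm(\cite{j2})} Let $Z$ be a connected smooth projective variety over $k$. Then $KH_a(Z)\cong\bigoplus_vKH_a(Z_{k_v})$ for all $a>0$.

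\noindent (ii) {\rm(\cite[Theorem 3]{j1}, \cite{j2})} Let $U$ be an $\ell$-adic lattice which is unramified at almost all places and pure of weight $\ne-2$. Then $H^2(k,U\otimes\Lambda)\cong\bigoplus_vH^2(k_v,U\otimes\Lambda)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{global}]
Let $X=C_1\times\cdots\times C_r$ with $r\ge2$. The lattice $T_1\otimes\cdots\otimes T_r(1)$ has weight $-r-2$. Theorem \ref{jannsen} shows that each of the groups $H^2(k,W)$, $e\,KH_2(X)$ and $e\,KH_3(X)$ is the direct sum of its local counterparts. The groups $H^i(-,W)$ vanish for $i\ge3$, both over $k$ and over $k_v$. It follows from \eqref{seq} and \eqref{cases} that
\[ h_\ell(X)\cong\bigoplus_vh_\ell(X_{k_v}),\qquad K(X)\otimes\Lambda\cong\bigoplus_vK(X_{k_v})\otimes\Lambda. \]

By \S\ref{prooflocal}, the second sum is zero, and each $h(X_{k_v})$ has finite exponent. Moreover $h(X_{k_v})=0$ whenever $X_{k_v}$ satisfies (S), which is the case for almost all $v$. So $h(X)$ has finite exponent. We conclude by applying Lemma \ref{formal} over $k$ and over each $k_v$, since the Bockstein map commutes with restriction.
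\end{proof}

\begin{proof}[Proof of Corollary \ref{blochkahn}]
Each summand of $\tilde V(X)$ in \eqref{decomp} has $i_1\le d-1$. It is generated by the symbols $\{P_1,\dots,P_r,c\}_{L/k}$ with $L/k$ finite, $P_j\in J_{i_j}(L)$ and $c\in L^*$. Such a symbol is obtained from $\{P_1,c\}_{L/L}\in V((C_{i_1})_L)$ by exterior product with the zero-cycles $P_2,\dots,P_r$, followed by the norm. It is torsion by hypothesis. Hence $\tilde V(X)$ is torsion, and Theorem \ref{global} applies.
\end{proof}

\begin{corollary}\label{abelian}
Let $A_1,\dots,A_r$ be abelian varieties over $k$, or over a finite extension of $\Q_p$, with $r\ge2$. Then the Somekawa group of $A_1,\dots,A_r,\Gm$ is the direct sum of a uniquely divisible group and a group of finite exponent.
\end{corollary}

\begin{proof}
Denote the group by $K$. Choose curves $C_i$ whose Jacobians $J_i$ map onto $A_i$. By Poincar\'e reducibility there are homomorphisms $A_i\to J_i\to A_i$ whose composites are multiplication by positive integers. So multiplication by some $m\ge1$ on $K$ factors through $K(C_1\times\cdots\times C_r)$. It follows that $K_{\tor}$ has finite exponent, and that $m$ annihilates the divisible group $K\otimes\Q/\Z$, which is therefore zero. The proof ends as in Lemma \ref{formal}.
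\end{proof}

\subsection{Example}

\begin{proof}[Proof of Theorem \ref{elliptic}]
The formula is the combination of Theorem \ref{global} and Lemma \ref{localexample}. For any $k$, choose a finite place $v$ and an elliptic curve whose $j$-invariant is not integral at $v$. A suitable quadratic twist $E$ of it is a non-split Tate curve at $v$. Then $K(k;E,E,\Gm)\ne0$.
\end{proof}

For an explicit case, let $E$ be the curve $y^2+y=x^3-x$ over $k=\Q(\sqrt{-1})$. Its discriminant is $37$, and $-c_6=216$ is not a square modulo $37$. Hence $E$ has non-split multiplicative reduction at the two places above $37$, and good reduction elsewhere. We obtain
\[ K(k;E,E,\Gm)\cong(\Z/2\Z)^{\oplus2}\oplus D, \]
where $D$ is a $\Q$-vector space, which is zero if Bloch's conjecture holds.

\end{document}
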